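\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RT}{\mathtt{RT}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Pot}{\mathrm{Pot}}
\newcommand{\thresh}{\mathtt{Th}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\lp}{\underline{p}}
\newcommand{\up}{\overline{p}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\title{General Bidding Mechanisms and Borel Payoffs in Graph Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a {\em bidding game}, two players with budgets compete in every round for the right to move a token on a graph. Avni, Henzinger, and \v{Z}ikeli\'c proved that a strongly-connected mean-payoff game with {\em taxman} bidding has the value of a {\em random-turn} game, in which a biased coin selects the mover. Similar connections were later found for all-pay bidding. We show that the connection depends neither on the mean-payoff objective nor on these particular rules. It holds for every bounded prefix-independent Borel payoff and for every scale-invariant mechanism for which a certain {\em one-shot game} has a value, and that value is the bias of the coin. We prove that the one-shot game has a value for a class of auctions that contains the first-price, second-price, and all-pay rules with arbitrary taxes. We also exhibit a mechanism for which no connection exists. For mean-payoff taxman games, we obtain exactly optimal strategies, in place of $\epsilon$-optimal ones, whose accumulated reward falls behind the value by $O(\sqrt{n\log\log n})$ after $n$ rounds. This rate cannot be improved for Richman bidding. Finally, we characterize the threshold ratios of taxman games on arbitrary graphs for all prefix-independent Borel objectives.
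\end{abstract}

\section{Introduction}
A graph game is played by two players, Max and Min, who move a token along the edges of a finite graph. The resulting infinite path determines a payoff, which Min pays to Max. In {\em bidding games} \cite{LLPU96,LLPSU99}, the players hold budgets and bid for each move. Under the classical {\em first-price} rules, the higher bidder moves and pays his bid. A portion $\tau\in[0,1]$ of the payment goes to the opponent and the rest is lost. This is {\em taxman} bidding, and its extreme cases are {\em Richman} bidding ($\tau=1$) and {\em poorman} bidding ($\tau=0$). Max's share of the total budget is called his {\em ratio}.

On strongly-connected graphs, mean-payoff bidding games have a probabilistic connection. Let $\RT^p$ be the {\em random-turn} game on the same graph, in which Max is selected to move with probability $p$ in each round. With initial ratio $r$, the bidding game has the value of $\RT^{1/2}$ under Richman bidding \cite{AHC19} and that of $\RT^r$ under poorman bidding \cite{AHI18}. The main theorem of \cite{AHZ19} unifies the two: under taxman bidding the bias is
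\[F(\tau,r)=\frac{r+\tau(1-r)}{1+\tau}.\]
Avni, Jecker, and \v{Z}ikeli\'c \cite{AJZ21} then found the biases for {\em all-pay} Richman and poorman bidding, where the loser pays too and strategies are randomized, and they stated the all-pay taxman biases without proof. Recently, Asadi et al.\ \cite{AHGKM26} related Richman bidding to stochastic games on more general arenas, for parity, mean-payoff, and discounted objectives.

These results are proved for one objective and one family of rules at a time. The mean-payoff strategies are built from the potentials of a stochastic game, which general objectives do not have, and the strategies for Max are only $\epsilon$-optimal (see also \cite{AAE26}). This leaves it unclear how far the connection extends and where the different biases come from.

Our main result, Theorem~\ref{thm:main}, answers both questions. We allow any mechanism that is invariant under a change of currency, charges no player more than his bid, and creates no money. Given a ratio $r$, consider a single bidding, without a graph and without budgets, in which Max's reward is
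\[\mathbf{1}[\text{Max moves}]+r\cdot(\text{Min's payment})-(1-r)\cdot(\text{Max's payment}).\]
Suppose this {\em one-shot game} has a value $p(r)$. Then on every strongly-connected graph and for every bounded prefix-independent Borel payoff, the bidding game has the value of $\RT^{p(r)}$. The only proviso concerns the at most countably many biases at which the random-turn value jumps. The result is new already for poorman bidding, where it covers, for example, all Boolean combinations of mean-payoff and parity conditions in any number of dimensions.

We then examine the hypothesis on the mechanism. It holds for a broad class of auctions (Theorem~\ref{thm:auction}), and we compute the bias for second-price bidding, for lotteries, and for the whole spectrum between first-price and all-pay bidding (Theorem~\ref{thm:biases}). It cannot be dropped (Example~\ref{ex:gamble}), and it is necessary as well as sufficient whenever large bids are costly (Theorem~\ref{thm:tight}). For taxman bidding, we also remove the $\epsilon$ from the mean-payoff guarantee (Corollary~\ref{cor:MP}) and the assumption of strong connectivity (Theorem~\ref{thm:general}).

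The proof has two components. First, if Max wins $\RT^p$ with probability $1$, then there is a way to bet on the coin that earns unbounded capital on every path that Max loses. This view of probability goes back to Ville and is developed by Shafer and Vovk \cite{SV01}; we obtain the bets by Martin's argument for Blackwell games \cite{Mar98}. Second, and this is the main new step, Max can place these bets in the bidding game, using the part of his budget that exceeds ratio $r$. Since there is only a bounded amount of money in the game, a losing path cannot occur. The idea of bidding a fraction of the excess budget appears in \cite{AJZ21}. Replacing a budget constraint by a price is familiar from the relation between Lotto games and all-pay auctions \cite{Har16}.

\section{Preliminaries}
Let $G=\langle V,E\rangle$ be a finite directed graph in which every vertex $v$ has a nonempty set $N(v)$ of neighbors. For a finite path $h$, we write $N(h)$ for the neighbors of its last vertex.

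\paragraph*{Objectives and payoffs}
An {\em objective} is a Borel set $O$ of infinite paths, and a {\em payoff} is a bounded Borel function $f$ on infinite paths. Either is {\em prefix-independent} if it is unaffected by deleting the first vertex of a path. Given weights $w:V\to\mathbb{Q}$, the {\em energy} of $v_1,v_2,\ldots$ after $n$ rounds is $E_n=\sum_{i\le n}w(v_i)$, and its {\em mean payoff} is $\liminf_n E_n/n$.

\paragraph*{Bidding games}
Max and Min have budgets $B$ and $C$, which are initially positive, and the {\em ratio} is $B/(B+C)$. In each round they simultaneously bid $x\in[0,B]$ and $y\in[0,C]$.

\begin{definition}{\bf (Mechanism)}
A {\em mechanism} assigns to each pair $x,y\ge0$, in a Borel way, a distribution over {\em outcomes} $(W,P_1,P_2)\in\{0,1\}\times\mathbb{R}^2$. Max moves the token if $W=1$, Min moves it if $W=0$, and the budgets become $B-P_1$ and $C-P_2$. We require that
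\begin{itemize}
\item $P_1\le x$, $P_2\le y$, and $P_1+P_2\ge0$ for every outcome, and
\item for $t>0$, the outcome of $(tx,ty)$ is distributed as $(W,tP_1,tP_2)$.
\end{itemize}
\end{definition}

Under taxman bidding, for example, $x>y$ gives the outcome $(1,x,-\tau x)$. Strategies may randomize and may depend on the whole history; we take them to be universally measurable. A strategy {\em guarantees} an event {\em almost surely} if the event has probability $1$ against every opposing strategy, and {\em surely} if it holds in every consistent play. The {\em lower} and {\em upper values} of a game are $\sup\inf\Exp f$ and $\inf\sup\Exp f$, and the game has a {\em value} when they agree.

\paragraph*{Random-turn games}
In $\RT^p$, independent coins select Max to move with probability $p$ and Min otherwise. We write $\val^p(O,h)$ for the value of the indicator of $O$ when the game continues from the finite path $h$. For a prefix-independent payoff $f$ on a strongly-connected graph, we write $\val^p(f)$ for the value. Thus $\val^0(f)=\inf f$ and $\val^1(f)=\sup f$. The existence of these values is known \cite{Mar98,MS98} and also follows from the proofs below.

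\paragraph*{The one-shot game}
For $r\in(0,1)$, define the {\em surplus} $S=(1-r)B-rC$. It is positive exactly when the ratio exceeds $r$. One bidding changes it by
\[D_r=rP_2-(1-r)P_1=r(P_1+P_2)-P_1=P_2-(1-r)(P_1+P_2).\]
The last two expressions show that
\begin{equation}\label{eq:range}
-x\le D_r\le y.
\end{equation}
In the one-shot game, the players choose $x,y\ge0$ and Max receives $W+D_r$. We cap the gains, so that a player cannot rely on very rare and very large payments.

\begin{definition}{\bf (Securing a bias)}
Max {\em secures} $p$ at $r$ if there are $K\ge1$ and a distribution $\mu$ on $[0,K]$ such that, for $x\sim\mu$,
\[\Exp[W+\min(D_r,K)]\ge p\quad\text{for every }y\ge0.\]
He secures $p$ {\em surely} if $\mu$ is a single bid and the inequality holds for every outcome. Min secures $p$ if she has a distribution on some $[0,K]$ with $\Exp[W+\max(D_r,-K)]\le p$ for every $x\ge0$. Let $\lp(r)$ be the supremum of the biases that Max secures and $\up(r)$ the infimum of those that Min secures. If they agree, their common value $p(r)$ is the {\em value of the one-shot game}.
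\end{definition}

By bidding $0$, Max secures $0$ and Min secures $1$. Playing two securing distributions against each other gives $0\le\lp(r)\le\up(r)\le1$. Exchanging the players replaces $W,r,p,D_r,f$ by $1-W,1-r,1-p,-D_r,-f$, so every statement about Max has a dual for Min.

\section{Strongly-Connected Games}
We state the main theorem, reduce it to two lemmas, and prove the lemmas in the two subsections that follow.

\subsection{The probabilistic connection}

\begin{theorem}\label{thm:main}
Consider a strongly-connected graph, a prefix-independent payoff $f$, a mechanism, and $r\in(0,1)$.
\begin{enumerate}
\item Suppose Max secures $p\in(0,1)$ at $r$ and his initial ratio exceeds $r$. Then, for every $\epsilon>0$, he can guarantee $f\ge\val^p(f)-\epsilon$ almost surely. If he has an optimal strategy in $\RT^p$, he can take $\epsilon=0$. If he secures $p$ surely, the strategy is pure and the guarantee is sure. The dual statements hold for Min.
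\item Suppose the one-shot game has a value $p(r)$ and the nondecreasing function $p\mapsto\val^p(f)$ is continuous at $p(r)$. Then the bidding game with initial ratio exactly $r$ has value $\val^{p(r)}(f)$, and each player can guarantee it almost surely up to any $\epsilon>0$.
\end{enumerate}
\end{theorem}

For mean payoff, $p\mapsto\val^p(f)$ is continuous on $[0,1]$ and both players have optimal strategies in $\RT^p$ (see \cite{AHZ19} and the references there).

The bets are described by the following notion. For a function $\varphi$ on a finite set, let
\[\avg{\varphi}{p}=p\cdot\min\varphi+(1-p)\cdot\max\varphi.\]

\begin{definition}{\bf (Certificates)}
A {\em $p$-capital function} from a finite path $h$ assigns a number $M(g)\ge0$ to each finite path $g$ that extends $h$, such that $M(g)\ge\avg{u\mapsto M(gu)}{p}$, where $u$ ranges over $N(g)$. It is a {\em $p$-certificate} for $O$ if it is positive, and unbounded along every infinite extension of $h$ that is not in $O$.
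\end{definition}

If Max always moves to a neighbor that minimizes $M$, then $M$ is a nonnegative supermartingale in $\RT^p$, whatever Min does. It is then almost surely bounded, so a certificate yields an almost-surely winning strategy in $\RT^p$.

\begin{lemma}\label{lem:cert}
Let $O$ be an objective and $p\in(0,1)$.
\begin{enumerate}
\item If $\val^p(O,v)=1$, then $O$ has a $p$-certificate from $v$.
\item If the graph is strongly connected and $O$ is prefix-independent, then $\val^p(O,\cdot)$ is identically $0$ or identically $1$.
\end{enumerate}
\end{lemma}

The second lemma needs neither strong connectivity nor prefix independence.

\begin{lemma}\label{lem:transfer}
Consider any graph, any mechanism, and any objective $O$ with $\val^p(O,v)=1$, where $p\in(0,1)$. If Max secures $p$ at $r$ and his initial ratio exceeds $r$, then he can guarantee $O$ almost surely in the bidding game from $v$. If he secures $p$ surely, he can guarantee $O$ surely with a pure strategy.
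\end{lemma}

\begin{proof}[Proof that Lemmas~\ref{lem:cert} and~\ref{lem:transfer} imply Theorem~\ref{thm:main}]
Let $p\in(0,1)$, and let $c$ be the supremum of the numbers $c'$ for which $\{f\ge c'\}$ has value $1$ in $\RT^p$. For every $\epsilon>0$, the objective $\{f\ge c-\epsilon\}$ has value $1$, and by Lemma~\ref{lem:cert} the objective $\{f\ge c+\epsilon\}$ has value $0$. Since $f$ is bounded, $\val^p(f)=c$. As $\avg{\varphi}{p}$ is nonincreasing in $p$, a $p$-certificate is also a certificate for every larger bias, so $\val^p(f)$ is nondecreasing.

For Point~1, apply Lemma~\ref{lem:transfer} to $\{f\ge c-\epsilon\}$. Suppose Max has an optimal strategy in $\RT^p$. If $\{f\ge c\}$ had value $0$, then by the dual of Lemma~\ref{lem:cert} Min could guarantee $f<c$ almost surely, and the optimal strategy would earn less than $c$. Hence $\{f\ge c\}$ has value $1$, and Lemma~\ref{lem:transfer} applies to it.

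For Point~2, let $0<r'<r$ and $\theta=r'/r$. We have $D_{r'}=\theta D_r-(1-\theta)P_1$. Thus, when $x\le K$,
\begin{equation}\label{eq:perturb}
\min(D_{r'},K)\ \ge\ \theta\min(D_r,K)-(1-\theta)K\ \ge\ \min(D_r,K)-2(1-\theta)K.
\end{equation}
It follows that Max secures every $p<\lp(r)$ at some $r'<r$. By Point~1, with ratio $r$ he guarantees $\val^p(f)-\epsilon$ for every $p\in(0,\lp(r))$, and he trivially guarantees $\val^0(f)$. The dual holds for Min, and continuity at $p(r)$ completes the proof.
\end{proof}

\subsection{Betting on the moves}
We use Borel determinacy: a turn-based game of perfect information, with moves in an arbitrary set and a winning condition that is Borel in the product of discrete topologies, is won by one of the players \cite[Theorem~20.5]{Kec95}. The next lemma adapts Martin's argument \cite{Mar98} to random-turn games. We include the proof because we need this exact form.

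\begin{lemma}\label{lem:martin}
Let $O$ be an objective, $p\in(0,1)$, and $h$ a finite path. Then $\val^p(O,h)$ exists. For every $c>1-\val^p(O,h)$, there is a $p$-capital function $M$ from $h$ with $M(h)\le c$ that reaches a value of at least $1$ along every infinite extension of $h$ outside $O$.
\end{lemma}
\begin{proof}
Call $c$ {\em good for Max} if such an $M$ exists. In that case, by the maximal inequality for nonnegative supermartingales, Max can ensure that he loses $\RT^p$ with probability at most $c$. Define {\em good for Min} in the same way, with $1-p$ and the complement of $O$. The number $1$ is good for both. We show that for all $c\in(0,1)$ and $\epsilon>0$, either $c$ is good for Max or $1-c+\epsilon$ is good for Min. This implies that the value exists and that $1-\val^p(O,h)$ is the infimum of the numbers that are good for Max, as required.

Consider the following auxiliary game, which starts with the path $h$ and capital $c$. With path $g$ and capital $m$, Max announces $\varphi:N(g)\to[0,1]$ with $\avg{\varphi}{p}\le m$. Min then picks $u\in N(g)$, and the game continues with path $gu$ and capital $\varphi(u)$. Max wins if the infinite path is in $O$ or the capital ever equals $1$. This condition is Borel. A winning strategy for Max defines the capital as a function of the path, and shows that $c$ is good for him.

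Otherwise, Min has a winning strategy $\sigma$. We inductively declare some extensions $g$ of $h$ to be {\em live}, and attach to each a position that is consistent with $\sigma$ and has path $g$. Let $m(g)$ be the capital in that position. The path $h$ is live and has the initial position. Let $g$ be live and $t$ steps longer than $h$. For $u\in N(g)$, put
\[\psi(u)=\sup\{\varphi(u):\ \varphi\text{ is legal at this position and $\sigma$ answers it with }u\},\]
where $\sup\emptyset=0$. We claim that $\avg{\psi}{p}\ge m(g)$. If not, $\varphi=\min(1,\psi+\delta)$ is legal for a small $\delta>0$. The answer $u$ of $\sigma$ satisfies $\varphi(u)\le\psi(u)$, so $\varphi(u)=1$, which contradicts that $\sigma$ is winning.

If $\psi(u)>0$, declare $gu$ live, and extend the position by an announcement $\varphi$ that $\sigma$ answers with $u$ and that has $\varphi(u)\ge\psi(u)-\epsilon2^{-t-1}$. If $\psi(u)=0$, then neither $gu$ nor any of its extensions is live. Define $M'(g)=1-m(g)+\epsilon2^{-t}$ on live paths and $M'=1$ elsewhere. For live $g$, in both cases $M'(gu)\le1-\psi(u)+\epsilon2^{-t}$, so
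\[\avg{u\mapsto M'(gu)}{1-p}\le1-\avg{\psi}{p}+\epsilon2^{-t}\le M'(g).\]
Thus $M'$ is a $(1-p)$-capital function with $M'(h)=1-c+\epsilon$. An infinite path that stays live is the path of a play consistent with $\sigma$, so it is not in $O$. Hence $M'$ reaches $1$ along every path in $O$, and $1-c+\epsilon$ is good for Min.
\end{proof}

Point~2 of Lemma~\ref{lem:cert} is a form of the zero-one law for tail objectives \cite{Cha07,GH10}. We obtain both points by restarting the bets.

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
We first show that a certificate from $v$ exists whenever $\inf_g\val^p(O,g)>0$, where $g$ ranges over the finite paths from $v$. By Lemma~\ref{lem:martin}, after adding a small constant, there is $c<1$ such that each $g$ has a positive capital function $M_g$ with $M_g(g)\le c$ that reaches at least $1$ along every extension outside $O$. Set $M(v)=1$ and define $M$ in phases, the first of which starts at $v$. In a phase that starts at $g$, let $M(g')=M(g)\cdot M_g(g')/M_g(g)$. The phase ends, and a new one starts, at the first $g'$ with $M_g(g')\ge1$. Then $M$ is a positive capital function. Along a path outside $O$, every phase ends and multiplies $M$ by at least $1/c$. So $M$ is a certificate.

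For Point~1, Min can produce any given finite path with positive probability. Hence $\val^p(O,v)=1$ implies $\val^p(O,g)=1$ for every $g$ that starts in $v$.

For Point~2, $\val^p(O,g)$ depends only on the last vertex of $g$. Max can reach any vertex from any other with probability at least $p^{|V|}$. So if the value is positive somewhere, it is bounded away from $0$. There is then a certificate from every vertex, and the value is $1$ everywhere.
\end{proof}

\subsection{Turning bets into bids}
Max cannot copy a certificate $M$ exactly, since his own bids and the mechanism may be random, and the resulting noise is as large as the bets themselves. He therefore bets only a small fraction $\lambda$ of what $M$ prescribes and compares his surplus with $M^\lambda$. The concavity of $M^\lambda$ gives a margin of order $\lambda$, whereas the noise costs only order $\lambda^2$.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
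Let $M$ be a $p$-certificate from $v$, which exists by Lemma~\ref{lem:cert}. Let $\mu$ and $K$ secure $p$ at $r$, and set
\[\lambda=\frac{p^2(1-p)^4}{4K(K+1)}.\]
The surplus $S=(1-r)B-rC$ is initially positive. It never exceeds $B$, which never exceeds the initial total budget.

We describe Max's strategy. Let $h$ be the current path, and let $m^-$ and $m^+$ be the minimum and maximum of $M(hu)/M(h)$ over $u\in N(h)$. Define the {\em stake}
\[a=\max\{0,(m^+-1)/p\}.\]
From $pm^-+(1-p)m^+\le1$ we get
\begin{equation}\label{eq:stake}
a\le\frac1{1-p},\qquad m^+\le1+ap,\qquad m^-\le1-a(1-p).
\end{equation}
Max draws $\xi\sim\mu$ and bids $\lambda aS\xi$. If he gets to move, he chooses a neighbor that attains $m^-$. Since $\lambda aK\le1/2$, the bid is at most $S/2$. So the bid is legal, and by \eqref{eq:range} the surplus stays positive.

We claim that $R=M(h)^\lambda/S$ is a supermartingale against every strategy of Min. Condition on the history, and use primes for quantities after the next round. If $a=0$, then $M$ does not increase and $S$ does not decrease, so $R'\le R$. Suppose $a>0$, and put
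\[Z=\min\Big(\frac{D_r}{\lambda aS},K\Big),\qquad z=a(p-W),\qquad\zeta=\lambda aZ.\]
By \eqref{eq:range} we have $|Z|\le K$, so $|\zeta|\le1/2$. Min's bid is conditionally independent of $\xi$. Hence scale invariance and the choice of $\mu$ give $\Exp[W+Z]\ge p$, that is,
\begin{equation}\label{eq:drift}
\Exp[\lambda z-\zeta]\le0.
\end{equation}
By \eqref{eq:stake}, $M'\le(1+z)M$, and by the definition of $Z$, $S'\ge(1+\zeta)S$. Therefore
\[R'/R\le(1+z)^\lambda/(1+\zeta).\]
We have $0<1+z\le1/(1-p)$ and $ap(1-p)\le|z|\le a$. Since $\lambda\le1/2$, the second derivative of $t\mapsto t^\lambda$ is at most $-\lambda(1-p)^2/2$ on $(0,1/(1-p)]$. Taylor's theorem gives
\begin{align*}
(1+z)^\lambda&\le1+\lambda z-\tfrac14\lambda(1-p)^2z^2\\
&\le1+\lambda z-\lambda^2a^2K(K+1)\\
&\le1+\lambda z+\lambda z\zeta-\zeta^2\ =\ (1+\lambda z-\zeta)(1+\zeta).
\end{align*}
Thus $R'/R\le1+\lambda z-\zeta$, and \eqref{eq:drift} proves the claim.

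A nonnegative supermartingale is almost surely bounded. As $S$ is bounded, $M^\lambda=RS$ is almost surely bounded too. Since $M$ is a certificate, the path is almost surely in $O$. If Max secures $p$ surely, then the strategy is pure and $\lambda z-\zeta\le0$ for every outcome. In that case $R$ never increases, and every play is in $O$.
\end{proof}

\section{Mechanisms and Their Biases}
By Theorem~\ref{thm:main}, it remains to study the one-shot game. We show that it has a value for auctions, compute that value in several cases, and then discuss the limits of the connection.

\subsection{Auctions}
\begin{definition}{\bf (Auction)}
An {\em auction} is a mechanism in which the higher bidder moves and ties are broken by a fixed, possibly degenerate, coin. The payments are given by continuous functions on $\{x\ge y\}$ when Max moves and on $\{x\le y\}$ when Min moves. They satisfy the following conditions.
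\begin{enumerate}
\item[(A1)] Raising the winning bid neither lowers the winner's payment nor raises the loser's.
\item[(A2)] At equal bids, each player pays at least as much when winning as when losing.
\item[(A3)] Moving is not free: for at least one player, either (A2) is strict at positive bids, or beating a zero bid with a positive bid costs a positive amount.
\end{enumerate}
\end{definition}

The class contains the first-price, second-price, and all-pay rules, with any taxes, and their convex combinations. The two players may be subject to different taxes.

\begin{theorem}\label{thm:auction}
For every auction and every $r\in(0,1)$, the one-shot game has a value.
\end{theorem}
\begin{proof}
Let $H^1(x,y)$, for $x\ge y$, and $H^0(x,y)$, for $x\le y$, be the reward $W+D_r$ when Max and Min move, respectively. By (A1), $H^1$ is nonincreasing in $x$ and $H^0$ is nondecreasing in $y$. By (A2) and scale invariance, $H^1(t,t)-H^0(t,t)=1-\delta t$ for some $\delta\ge0$. By (A3), after possibly exchanging the players, either $\delta>0$, or $H^1(x,0)\le1-\kappa x$ for some $\kappa>0$.

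Fix $K\ge1$. On $[0,K]^2$, let $H^*$ agree with $H^1$ and $H^0$ off the diagonal and with their maximum on it. It is bounded and upper semicontinuous. Hence $\int H^*\,d\mu\,d\nu$ is affine in each of the distributions $\mu,\nu$ on $[0,K]$, and upper semicontinuous in $\mu$, which ranges over a compact set. Under these conditions, Fan's minimax theorem \cite{Fan53} gives
\[\max_\mu\inf_yH^*(\mu,y)=\inf_\nu\max_xH^*(x,\nu).\]
Call this number $c$. The bid $x=0$ shows that $c\ge0$.

Let $\nu$ attain the infimum up to $\epsilon$. Against $x\le K$, the true reward is at most $H^*$ and the cap is inactive. Against $x>K$, monotonicity and \eqref{eq:range} bound the capped reward by $H^1(K,y)\le H^*(K,y)$. So Min secures $c+\epsilon$, and $\up(r)\le c$.

Let $\mu$ attain the maximum. For $y\le K$, let $A_1(y)$ and $A_0(y)$ be its expected reward against $y$ when ties go to Max and to Min, respectively. Approaching $y$ from above and using bounded convergence, we get $A_0(y)\ge c$ for $0\le y<K$. Approaching from below, we get $A_1(y)\ge c$ for $0<y\le K$. Also $A_1(0)=H^*(\mu,0)\ge c$. Finally,
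\[A_0(K)=A_1(K)-\mu(\{K\})(1-\delta K)\ge c-\eta,\quad\text{where }\eta=\mu(\{K\})\max(0,1-\delta K).\]
Against $y>K$, monotonicity and \eqref{eq:range} show that the expected capped reward is at least $A_0(K)$. So Max secures $c-\eta$, and $\up(r)-\lp(r)\le\eta$.

If $\delta>0$, then $\eta=0$ for $K\ge1/\delta$. Otherwise, $0\le c\le H^*(\mu,0)\le1-\kappa K\mu(\{K\})$, so $\eta\le1/(\kappa K)$. Letting $K\to\infty$ completes the proof.
\end{proof}

\subsection{Taxman mechanisms}
Suppose a rule charges the players $Q_1\in[0,x]$ and $Q_2\in[0,y]$, and a portion $\tau$ of each charge is passed to the opponent. Then $P_1=Q_1-\tau Q_2$ and $P_2=Q_2-\tau Q_1$, so
\[D_r=(1+\tau)\big(sQ_2-(1-s)Q_1\big),\qquad\text{where }s=F(\tau,r).\]
Rescaling the bids removes the factor $1+\tau$. Thus, for every rule, the taxman version at ratio $r$ has the same one-shot game as the poorman version at ratio $F(\tau,r)$. This explains the form of $F$.

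\begin{theorem}\label{thm:biases}
Let $s=F(\tau,r)$. Under each rule below, both players secure the stated bias $p(r)$.
\begin{enumerate}
\item If the higher bidder moves and is charged his own bid, or is charged the lower bid, then $p(r)=s$, and it is secured surely.
\item If both bids are charged and Max moves with probability $x/(x+y)$, or $1/2$ when $x=y=0$, then $p(r)=s$.
\item Suppose the higher bidder moves and is charged his bid, and the loser is charged a portion $\beta\in(0,1]$ of her bid. Then $p(r)=q_\beta(s)$ for $s\ge1/2$ and $p(r)=1-q_\beta(1-s)$ for $s\le1/2$, where
\[q_\beta(s)=\frac{s(1-\beta^{1/s})-\beta(1-\beta)}{(1-\beta)^2}\quad\text{for }\beta<1,\qquad q_1(s)=1-\frac{1-s}{2s}.\]
\end{enumerate}
\end{theorem}

As $\beta$ goes from $0$ to $1$, the bias $q_\beta$ moves from the first-price bias of \cite{AHZ19} to the all-pay bias of \cite{AJZ21}.

\begin{proof}
We use the reward $W+sQ_2-(1-s)Q_1$. In Point~1, the bid $1$ earns Max at least $1-(1-s)=s$ when he wins and at least $s$ when he loses. In Point~2, the bid $s$ earns $s\big(\frac1{s+y}+s+y\big)-s\ge s$. A cap $K\ge1$ affects neither bound, and Min's case is dual.

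In Point~3, by duality we may assume $s\ge1/2$. For $\beta<1$, let $\gamma=1-\beta$ and $b=(1-\beta^{1/s})/\gamma$. Let Max and Min bid in $[0,b]$ with the distribution functions
\[\Phi(x)=\frac{\beta(1-\gamma x)^{-s}-\beta}{\gamma},\qquad\Psi(y)=\frac{\beta^{(1-s)/s}(1-\gamma y)^{-(1-s)}-\beta}{\gamma}.\]
Here $\Phi(0)=0\le\Psi(0)$ and $\Phi(b)=\Psi(b)=1$. On $(0,b)$, the derivatives of the expected rewards of $\Phi$ against $y$, and of $x$ against $\Psi$, are respectively
\[s(\beta+\gamma\Phi(y))-(1-\gamma y)\Phi'(y)\quad\text{and}\quad(1-\gamma x)\Psi'(x)-(1-s)(\beta+\gamma\Psi(x)).\]
Both vanish. So the first reward is a constant $q$ on $[0,b]$, and the second is constant on $(0,b]$. The second constant is also $q$, as we see by playing $\Phi$ against $\Psi$. The bid $x=0$ does no better than small positive bids, and by (A1) bids above $b$ do no better than $b$, also with a cap $K\ge b$. Hence both players secure $q$. Evaluating at $y=0$ and $y=b$ gives
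\[q=1-(1-s)\Exp x=sb-\beta(1-s)\Exp x,\]
so $q=(sb-\beta)/\gamma=q_\beta(s)$. For $\beta=1$, the same argument applies with $b=1/s$, $\Phi(x)=sx$, and $\Psi(y)=1-(1-s)(b-y)$, and the bid $y=0$ gives $q=q_1(s)$.
\end{proof}

Combining Points~1 of Theorems~\ref{thm:main} and~\ref{thm:biases}, we obtain the main theorem of \cite{AHZ19} for all prefix-independent payoffs, with no continuity assumption.

\begin{corollary}\label{cor:taxman}
Consider a strongly-connected game with first-price or second-price taxman bidding and a prefix-independent payoff $f$. Let $c=\val^{F(\tau,r)}(f)$ and $\epsilon>0$. If the initial ratio exceeds $r$, Max has a pure strategy that surely guarantees $f\ge c-\epsilon$. If it is below $r$, Min has a pure strategy that surely guarantees $f\le c+\epsilon$.
\end{corollary}

For mean payoff we can take $\epsilon=0$, and we can bound the speed of convergence.

\begin{corollary}\label{cor:MP}
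In Corollary~\ref{cor:taxman}, let $f$ be a mean payoff. There is a constant $\Lambda$ such that, with any initial ratio above $r$, Max has a pure strategy under which every play satisfies
\[E_n\ge cn-\Lambda\sqrt{n\log\log n}\quad\text{for all large }n.\]
The dual holds for Min. Under Richman bidding, the order of the error term is optimal.
\end{corollary}
\begin{proof}
Let $p=F(\tau,r)$. There are {\em potentials} $\Pot:V\to\mathbb{R}$ (see \cite[Section~4.2]{AHZ19}) with
\[\Pot(v)=w(v)-c+p\max_{u\in N(v)}\Pot(u)+(1-p)\min_{u\in N(v)}\Pot(u).\]
If Max always moves to a neighbor of maximal potential in $\RT^p$, then $X_n=E_n-cn+\Pot(v_{n+1})$ is a submartingale with bounded increments. By Azuma's maximal inequality, there is a constant $d$ such that, for $k\ge2$, the event $\min_{n\le2^k}X_n<X_0-d\sqrt{2^k\log k}$ has probability at most $k^{-2}$. By the Borel--Cantelli lemma, the claimed bound, for a suitable $\Lambda$, is an objective of value $1$ in $\RT^p$. Now apply Lemma~\ref{lem:transfer}.

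For optimality, take two vertices with weights $1$ and $-1$ and all four edges, so that $c=0$ for $\tau=1$. In $\RT^{1/2}$, Min always moves to the weight $-1$. By the law of the iterated logarithm, she guarantees $\liminf_nE_n/\sqrt{2n\log\log n}\le-1$ almost surely. By the dual of Lemma~\ref{lem:transfer}, she guarantees this surely in the Richman game with any positive budget.
\end{proof}

\subsection{The limits of the connection}
Let $G_1$ be the mean-payoff game in which the mover writes a bit, the vertex records the last bit, and the weight is that bit. Let $G_2$ record the last two bits and use their product as the weight. In both games it is optimal in $\RT^p$ for Max to write $1$ and for Min to write $0$. The values are $p$ and $p^2$.

The first example shows that some mechanisms have no probabilistic connection at all.

\begin{example}\label{ex:gamble}
Let the higher bidder move, and let a fair coin select a player who pays $\min(x,y)$ to the other. Normalize the total budget to $1$, and let Max start with $r$. Suppose he always bids his whole budget. The budget $B_n$ is a bounded martingale, so it converges to some $B_\infty$, and its increments $\pm\min(B_n,y_n)$ tend to $0$. When $B_\infty>0$, it follows that $y_n<B_n$ from some round on. Since $\Pr[B_\infty>0]\ge\Exp B_\infty=r$, Max makes all but finitely many moves with probability at least $r$. Dually, Min can achieve this with probability at least $1-r$. Thus $G_1$ and $G_2$ both have value $r$, and no bias satisfies $p=p^2=r$.
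\end{example}

The hypotheses on the game are needed as well.

\begin{example}
Suppose the first move determines whether the payoff is $0$ or $1$, either because it enters a sink or because the payoff is not prefix-independent. Under Richman bidding the richer player wins, whereas $\RT^{1/2}$ has value $1/2$.

For the continuity assumption in Theorem~\ref{thm:main}, take the graph of $G_1$ with the objective that the mean payoff exceeds $1/2$. Its value in $\RT^p$ is $0$ for $p=1/2$ and $1$ for $p>1/2$. Under poorman bidding with ratio $1/2$ and ties broken for Max, he nevertheless wins. He bids $0$ and writes $1$ until he first loses a bidding. His ratio then exceeds $1/2$, and he applies Corollary~\ref{cor:taxman}.
\end{example}

Finally, when large bids are costly, the one-shot game describes the bidding game whether or not it has a value. Call a mechanism {\em coercive} if there are $\kappa,L>0$ such that every outcome satisfies $P_1\ge\kappa x-Ly$ and $P_2\ge\kappa y-Lx$. First-price and all-pay taxman bidding are coercive. The following theorem is proved in Appendix~\ref{app:tight}.

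\begin{theorem}\label{thm:tight}
Consider a coercive mechanism, a strongly-connected graph, a prefix-independent payoff $f$, and an initial ratio $r$. If $p\mapsto\val^p(f)$ is continuous at $\lp(r)$ and $\up(r)$, then the lower and upper values of the bidding game are $\val^{\lp(r)}(f)$ and $\val^{\up(r)}(f)$. In particular, by considering $G_1$, all strongly-connected mean-payoff games have a value at $r$ if and only if the one-shot game does.
\end{theorem}

\section{General Taxman Games}
We return to first-price taxman bidding and allow any graph. The {\em threshold ratio} $\thresh(v)$ of an objective $O$ is a number such that, from $v$, Max surely guarantees $O$ with any larger ratio, and Min surely guarantees its complement with any smaller ratio. For a bottom strongly-connected component (BSCC) $U$, let
\[\theta(U)=\inf\{r\in(0,1):\ O\text{ has value $1$ in $\RT^{F(\tau,r)}$ on }U\},\qquad\inf\emptyset=1.\]

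\begin{theorem}\label{thm:general}
Threshold ratios exist in every taxman game with a prefix-independent objective. The function $\thresh$ is the unique $T:V\to[0,1]$ that equals $\theta(U)$ on each BSCC $U$ and satisfies, for all $v\in V$,
\begin{equation}\label{eq:fix}
T(v)=F(\tau,T(v))\cdot\min_{u\in N(v)}T(u)+\big(1-F(\tau,T(v))\big)\cdot\max_{u\in N(v)}T(u).
\end{equation}
\end{theorem}

For reachability, \eqref{eq:fix} is a rearrangement of the recurrence of \cite{LLPSU99}. In this form it is the optimality equation of a random-turn game whose coin at $v$ has bias $F(\tau,\thresh(v))$. Payoffs are handled by applying the theorem to $\{f\ge c\}$.

\begin{proof}
By Lemmas~\ref{lem:cert} and~\ref{lem:transfer} and their duals, the threshold ratio in a BSCC $U$ is $\theta(U)$. A solution $T$ exists by Brouwer's theorem. We show that Max wins from $v$ with any ratio above $T(v)$, using only \eqref{eq:fix} and that $T$ is a constant at least $\theta(U)$ on each BSCC $U$. Since $F(\tau,1-t)=1-F(\tau,t)$, the dual holds for Min. Hence every solution equals $\thresh$.

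At a vertex $v$, let $T^-$ and $T^+$ be the minimum and maximum in \eqref{eq:fix}, and put
\[\Delta=T^+-T^-,\qquad p_v=F(\tau,T(v)),\qquad\gamma=1+\tau+(1-\tau)\Delta.\]
Then $T(v)-T^-=(1-p_v)\Delta$ and $T^+-T(v)=p_v\Delta$. It follows that
\[1-(1-\tau)T^-=(1-p_v)\gamma\qquad\text{and}\qquad\tau+(1-\tau)T^+=p_v\gamma.\]
Redefine the surplus as $S=B-T(v)(B+C)$. Suppose Max bids $b=(\Delta(B+C)+e)/\gamma$ with $0<e<S$, and moves to a neighbor that attains $T^-$. By the identities above, the new surplus $S'$ satisfies
\begin{align*}
S'&=S+(1-p_v)\big(\Delta(B+C)-\gamma b\big)=S-(1-p_v)e&&\text{if he wins,}\\
S'&\ge S-p_v\big(\Delta(B+C)-\gamma b\big)=S+p_ve&&\text{if he loses.}
\end{align*}
The bid is legal, because the first expression is positive and equals $(1-T^-)(B-b)-T^-(C+\tau b)$.

When $\Delta=0$, let Max choose a neighbor that is closer to the BSCCs. When $\Delta>0$, we have $T(v)<1$, so $p_v<1$ and his move strictly decreases $T$. Thus, $|V|$ consecutive wins bring the token to a BSCC.

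Let $q\in(0,1]$ be a lower bound on the positive numbers among the $p_v$, and let $\rho=1+2/q$. Choose $e_0>0$ such that $e_0\rho^{|V|}$ is less than the initial surplus. After $k$ consecutive wins, Max uses $e=e_0\rho^k$. Those wins cost him at most $e_0(\rho^k-1)/(\rho-1)\le qe_0\rho^k/2$. If he then loses at a vertex with $p_v>0$, he gains at least $qe_0\rho^k$. So each block of rounds that ends in such a loss raises $S$ by at least $qe_0/2$, and $e<S$ holds throughout. As $S$ is bounded, the token eventually reaches, with $S>0$, either a BSCC or a vertex with $p_v=0$.

In a BSCC $U$, Max's ratio exceeds $\theta(U)$ and he wins. If $p_v=0$, then $\tau=0$ and $T(v)=0$, and \eqref{eq:fix} shows that $T$ vanishes on all vertices reachable from $v$. On these vertices, Max replaces $T$ by a positive constant that is below his current ratio, and starts again. Now all the numbers $p_v$ are positive, so he reaches a BSCC and wins.
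\end{proof}

\section{Discussion}
On strongly-connected graphs, the analysis of a bidding game splits into two independent problems. The mechanism and the budgets determine a bias through a one-shot game, and the graph and the payoff determine the random-turn value at that bias. Two questions remain open. Our solution for general graphs is specific to first-price taxman bidding, and an extension to all auctions would have to include all-pay reachability games, which are not well understood \cite{AIT20}. Also, for general Borel objectives our certificates come from determinacy and are not effective. Any computable certificate gives an explicit bidding strategy through the proof of Lemma~\ref{lem:transfer}, so it would be useful to know which objectives have simple ones.

\appendix
\section{Proof of Theorem~\ref{thm:tight}}\label{app:tight}
By duality it suffices to treat the lower value. The proof of Theorem~\ref{thm:main} shows that it is at least $\val^{\lp(r)}(f)$. For the converse we may assume $\lp(r)<1$. Fix $p=\lp(r)+3\eta<1$ with $\eta>0$, and fix a strategy of Max. We construct a response that almost surely guarantees $f\le\val^p(f)+\epsilon$, for any given $\epsilon>0$. By continuity, this suffices.

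By coercivity, after adjusting the constants so that $\kappa\le1\le L$, every outcome satisfies
\[\kappa y-Lx\le D_r\le Ly-\kappa x.\]
Let $K_0=(1+L/\kappa)/\kappa$, and choose $K\ge K_0$ with $(1+K_0)/(\kappa K)\le\eta$. We claim that for every distribution $\mu$ on $[0,\infty)$ there is $y\in[0,K]$ such that, for $x\sim\mu$,
\begin{equation}\label{eq:response}
\Exp[W+\max(D_r,-K)]\le\lp(r)+2\eta.
\end{equation}

If $\Exp\min(\kappa x,K)\ge1$, then $y=0$ makes the left side at most $0$. Otherwise, let $x'=x$ when $x\le K$ and $x'=0$ when $x>K$. Then $\Exp x'\le1/\kappa$ and $\Pr[x>K]\le1/(\kappa K)$. The distribution of $x'$ does not secure $\lp(r)+\eta$, so there is $y$ against which $x'$ yields
\[\Exp[W+\min(D_r,K)]<\lp(r)+\eta<1.\]
This expectation is at least $\min(\kappa y,K)-L/\kappa$, which forces $y<K_0$. For $x\le K$, both caps are now inactive by \eqref{eq:range}. For $x>K$, the capped reward is at most $1+K_0$, whereas the bid $x'=0$ earns at least $0$. So passing from $x'$ back to $x$ adds at most $(1+K_0)/(\kappa K)\le\eta$. This proves the claim.

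The pairs $(\mu,y)$ that satisfy \eqref{eq:response} form a Borel set. By the Jankov--von Neumann theorem \cite[Theorem~18.1]{Kec95}, we can choose $y$ as a universally measurable function of $\mu$. By the dual of \eqref{eq:perturb}, there is $r'>r$, independent of $\mu$, for which this choice gives $\Exp[W+\max(D_{r'},-K)]\le p$.

Min's surplus $r'C-(1-r')B$ is initially positive. She follows the dual of the strategy in the proof of Lemma~\ref{lem:transfer}, for the objective $\{f\le\val^p(f)+\epsilon\}$, with one change. In a round whose scale $\sigma=\lambda aS$ is positive, let $\mu$ be the distribution of Max's next bid divided by $\sigma$. She bids $\sigma y$, with $y$ chosen for $\mu$ as above. That proof uses only two properties of the bids: they are at most $\sigma K$, and they satisfy \eqref{eq:drift} in each round. The duals of both properties hold here, so Min achieves her objective almost surely. \qed

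\end{document}
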